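\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathbf W}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\m}{\mathbf m}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Ol}{\mathcal O_\ell}
\newcommand{\fW}{\mathfrak W}
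\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Yt}{{}^\imath\mathcal Y}
\newcommand{\Cb}{\overline C{}_\mu^{\underline\lambda}}
\newcommand{\la}{\lambda}
\newcommand{\hf}{\tfrac12}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Quantization of affine Grassmannian islices]{Truncated shifted $\mathrm i$Yangians as quantizations\\ of affine Grassmannian $\mathrm i$slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Wang and Weekes conjectured that a truncated shifted iYangian of quasi-split ADE type quantizes a distinguished component of the deformed affine Grassmannian islice. We determine the Satake diagrams for which this is true. The conjecture holds for all admissible coweights in types AI, AIII and split $\mathrm D_4$. It fails for every other diagram, already with a dominant shift. In all types we prove it up to a nilpotent ideal, and we show that the same algebra, with a second natural filtration, quantizes a finite birational cover of the component.
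\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Truncated shifted Yangians quantize generalized affine Grassmannian slices \cite{KWWY14,BFN19,W19}. Lu, Wang and Weekes \cite{LWWa,LWWb} built a counterpart of both sides for every quasi-split Satake diagram $(\I,\tau)$ of type ADE. The slice is replaced by the fixed locus of a Poisson involution, called an islice. The algebra is replaced by the truncated shifted iYangian $\Yt_\mu^\la$, which is the image of the iGKLO homomorphism $\Phi$ from a shifted iYangian $\Yt_\mu[\bm z]$ to a ring of difference operators. The goal of this paper is to decide whether $\Yt_\mu^\la$ quantizes the islice.

\subsection{The quantization conjecture}

Write $\la-\mu=\sum_i\bv_i\alpha_i^\vee$, and call a node $i$ \emph{odd} if $\tau i=i$ and $\bv_i$ is odd. We call $(\la,\mu)$ \emph{admissible} if $\la$ is dominant, $\mu\le\la$ is even, both are $\tau$-invariant, and no two odd nodes are adjacent. These are the pairs for which $\Yt_\mu^\la$ is defined.

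By \cite[Theorems 5.11, 5.12]{LWWa}, the classical limit of $\Phi$ cuts out an irreducible component $\Cb$ of the islice deformed by the parameters $\bm z$. Let $F$ be the filtration that $\Yt_\mu^\la$ inherits as a quotient of $\Yt_\mu[\bm z]$. Then there is a surjection
\begin{equation}\label{eq:surj}
\gr^F\Yt_\mu^\la\twoheadrightarrow\C[\Cb].
\end{equation}

\begin{conjecture}[{\cite[Conjecture 5.13]{LWWa}}]
The map \eqref{eq:surj} is an isomorphism.
\end{conjecture}

\subsection{The conjecture up to nilpotents}

The algebra $\Yt_\mu^\la$ inherits a second filtration $F'$ from the ring of difference operators. The conjecture is equivalent to $F=F'$.

\begin{alphatheorem}[Theorem \ref{thm:weak}]\label{A}
Let $(\la,\mu)$ be admissible, in any quasi-split ADE type.
\begin{enumerate}
\item The kernel of \eqref{eq:surj} is a nilpotent ideal.
\item The algebra $\gr^{F'}\Yt_\mu^\la$ lies between $\C[\Cb]$ and its normalization.
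\item The conjecture holds if no odd node is adjacent to a $\tau$-fixed node $j$ with $\bv_j>0$. In particular it holds if there are no odd nodes.
\end{enumerate}
\end{alphatheorem}

Part (1) is the weak form of the conjecture stated in \cite[Remark 5.14]{LWWa}.

\subsection{The classification}

Our main result is the following.

\begin{alphatheorem}[Theorems \ref{thm:counter} and \ref{thm:true}]\label{B}
The conjecture holds for all admissible pairs $(\la,\mu)$ if and only if $(\I,\tau)$ is of type AI, type AIII, or split type $\mathrm D_4$. For every other diagram there is an admissible pair, with $\mu$ dominant, for which $\gr^F\Yt_\mu^\la$ is not reduced.
\end{alphatheorem}

The counterexamples are short calculations. They exhibit a function on the normalization of $\Cb$ which is not regular on $\Cb$ but which belongs to $\Yt_\mu^\la$.

The substantial case is type AI. There $\Cb$ need not be normal (Example \ref{eg}), so one must show that the quantum algebra reproduces the failure of normality exactly. We determine the leading coefficients of all elements of $\Yt_\mu^\la$ and of $\C[\Cb]$. They form explicit ideals with generators indexed by Dyck paths, and the quantum ideals degenerate to the classical ones.

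\subsection{Related works and perspectives}

The closest earlier result is due to Bartlett, Prze\'zdziecki and Tappeiner \cite{BPT25}. They prove an analogue of Theorem \ref{A}(1) in type AI, for $\mu=0$ and $\la$ even, without the parameters $\bm z$. Homomorphisms from shifted iYangians to quantized Coulomb branches are constructed in \cite{SSX25,SSX26}. Weight modules over $\Yt_\mu^\la$ are studied in \cite{SSoX26}, and slices in twisted loop spaces of symmetric varieties in \cite{CY26}. Our type AI result has an antecedent in Brylinski's quantization \cite{Br02} of the possibly non-normal classical nilpotent orbit closures of \cite{KP82}.

Several of our tools come from elsewhere. The use of leading terms and of reduction to rank one follows \cite[\S\S5--6]{BFN18}, and the rank one analysis is in the spirit of \cite{GKV97}. The fundamental monopole operators are those of \cite{BFN19,W19,MW24}. The localization in \S\ref{ss:vanish} is of a kind familiar from Galois orders \cite{FO10}.

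For a diagram on which the conjecture fails, we do not classify the individual pairs $(\la,\mu)$ for which it holds; Theorem \ref{A}(3) is only a sufficient condition. We do not address the Coulomb branch conjecture of \cite{LWWa}.

\medskip
The paper is organized as follows. Section \ref{sec:setup} sets up the iGKLO formulas and the two filtrations. Section \ref{sec:counter} gives the counterexamples. In Section \ref{sec:leading} we bound leading terms in all types and prove Theorem \ref{A}. In Section \ref{sec:AI} we sharpen the bounds in type AI, and in Section \ref{sec:end} we complete the proof of Theorem \ref{B}.

\section{Truncated shifted $\mathrm i$Yangians and two filtrations}\label{sec:setup}

In this section, we put the iGKLO formulas of \cite[Theorem 2.9]{LWWa} in a form that displays a Weyl group symmetry. Fix an admissible pair $(\la,\mu)$, and put $\Y=\Yt_\mu^\la$ and $\B=\C[\Cb]$. We identify the generators $H_i^{(k)},B_i^{(k)}$ with their images under $\Phi$.

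\subsection{The iGKLO formulas}

Let $\I_0$ be the set of $\tau$-fixed nodes and $\I_1$ a set of representatives of the other orbits. Let $O\subset\I_0$ be the set of odd nodes, and put $\bw_i=\langle\la,\alpha_i\rangle$. We write $i\leftrightarrow j$ for adjacency.

For $i\in\I_0$ take variables $w_{i,r}$ $(r\le\lfloor\bv_i/2\rfloor)$ and $z_{i,s}$ $(s\le\lfloor\bw_i/2\rfloor)$, and set
\[
\X_i=\{\pm w_{i,r}\},\qquad Z_i(u)=\prod_s(u-z_{i,s}),\qquad \Z_i(u)=u^{\bw_i-2\lfloor\bw_i/2\rfloor}\prod_s(u^2-z_{i,s}^2).
\]
For $i\in\I_1$ take $w_{i,r}$ $(r\le\bv_i)$ and $z_{i,s}$ $(s\le\bw_i)$, and set $\X_i=\{w_{i,r}\}=-\X_{\tau i}$, $\Z_i=\prod_s(u-z_{i,s})$ and $\Z_{\tau i}=\prod_s(u+z_{i,s})$. Let $\widehat\X_i$ be $\X_i$ with an extra element $0_i$, of value $0$, added when $i$ is odd. Its elements are the \emph{roots at $i$}. Put
\[
\W_i(u)=\prod_{x\in\widehat\X_i}(u-x),\qquad \W^\circ_i(u)=\prod_{x\in\X_i}(u-x),\qquad Q_i=\Z_i\prod_{j\leftrightarrow i}\W_j.
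\]
Since $\mu$ is even, $Q_i$ is an even polynomial for $i\in\I_0$. It is divisible by $u^2$ if $i$ has an odd neighbor, and $Q_i(0)\ne0$ otherwise.

Let $R=\C[w,\bm z]$, with fraction field $\K$. Let $\Lambda$ be the lattice of integer vectors $\gamma=(\gamma_{i,r})$. Regard $x=\pm w_{i,r}$ as a linear form on $\Lambda$ with value $\gamma_x$, and let $\epsilon_x$ be the corresponding signed unit vector. The ring of difference operators is $\D=\bigoplus_\gamma\K\,\eth^{-\gamma}$, where $\eth^{-\gamma}f(w)=f(w-\gamma)\eth^{-\gamma}$. For $D\in\D$ let $D_\gamma$ be its term in $\K\,\eth^{-\gamma}$. The \emph{charges} of $D$ are the $\gamma$ with $D_\gamma\neq0$.

The algebra $\Y\subset\D$ is generated over $\C[\bm z]$ by the coefficients of
\begin{equation}\label{eq:gklo}
H_i(u)=\Big(1+\frac{\wp_i}{4u}\Big)\frac{(1-\frac1{4u^2})^{\vartheta_i}\,Q_i(u)}{\W_i(u-\frac12)\W_i(u+\frac12)},\qquad
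B_i(u)=\sum_{x\in\X_i}\frac{b_x}{u+\frac12-x}+\frac{b_i^0}{u},
\end{equation}
where
\[
b_x=\Big(\frac{x}{x-\frac12}\Big)^{\vartheta_i}\frac{y_x}{\W_i'(x)},\qquad b_i^0=\frac{p_i}{\W_i^\circ(\frac12)}\quad(i\in O),\qquad b_i^0=0\quad(i\notin O).
\]
Here $\wp_i=\pm1$ if $i\leftrightarrow\tau i$, and $\wp_i=0$ otherwise. We have $\vartheta_i=1$ if $i\in\I_0$ is odd or has an odd neighbor, and $\vartheta_i=0$ otherwise. For odd $i$, the polynomial $p_i$ is a constant multiple of $Z_i(0)\prod w_{j,r}$, the product being over all variables at the neighbors of $i$, and $p_i^2=Q_i(0)$.

Finally, $y_x=\pm\phi_x(x-\frac12)\eth^{-\epsilon_x}$ for monic polynomials $\phi_x$ with two properties.\footnote{In the second sum for $i\in\I_0$ in \cite[Theorem 2.9]{LWWa}, we read $\W_{\tau j}$ for $\W_j$ in the product over $j\to i$ with $\tau j\ne j$. This is forced by the formula for $H_i(u)$. The term does not occur in split types or in our counterexamples.} First, $\phi_x(t)\phi_{-x}(-t)=\pm Q_i(t)$ for $x\in\X_i$. Second, for nonzero roots $x,x'$ at adjacent nodes, exactly one of $\phi_x(x')$ and $\phi_{x'}(x)$ vanishes. So $\D$ is generated over $\K$ by the $y_x$, which shift $w$ as above and satisfy, for $x\in\X_i$, $x'\in\X_j$ and $x'\ne-x$,
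\begin{equation}\label{eq:rel}
\begin{gathered}
y_xy_{x'}=y_{x'}y_x\quad(i\not\leftrightarrow j),\qquad (x-x'+\hf)\,y_xy_{x'}=(x-x'-\hf)\,y_{x'}y_x\quad(i\leftrightarrow j),\\
y_xy_{-x}=\pm Q_i(x-\hf).
\end{gathered}
\end{equation}
The last sign depends only on $i$, and it is $+$ for odd $i$. If the orientation has $i\to\tau i$, the factor $2x-\frac12$ of $Q_i(x-\frac12)$ is replaced by $2x-\frac32$. These relations present $\D$.

\subsection{Weyl group symmetry}

Let $\fW$ be the group of permutations of the sets $\X_i$ that commute with $x\mapsto-x$. It is a product of symmetric and hyperoctahedral groups. By \eqref{eq:rel} it acts on $\D$ by $s(y_x)=y_{sx}$. Let $R^\gamma\subset R$ be the invariants of the stabilizer $\fW_\gamma$ of $\gamma$. The $H_i^{(k)}$ generate $R^0$ over $\C[\bm z]$.

For odd $i$, define a character by $s(p_i)=\chi_i(s)p_i$. For $\beta\in\mathbb Z^\I$ put $\chi_\beta=\prod_{i\in O}\chi_i^{\beta_i}$, and identify a subset $S\subset O$ with its indicator vector. Define the \emph{twisted action} by $y_x\mapsto\chi_i(s)y_{sx}$ for $x\in\X_i$ with $i$ odd, and as before on the other generators. Under it, a word with $\beta_i$ letters $B_i^{(k)}$ for each $i$ is an eigenvector of character $\chi_\beta$. Hence $\Y=\bigoplus_\chi\Y_\chi$ and $\B=\bigoplus_\chi\B_\chi$.

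\subsection{The filtrations}

The filtration in \cite{LWWa} depends on a coweight $\mu_1$ with $\mu=\mu_1+\tau\mu_1$. The choice is immaterial by \cite[Remark 2.7]{LWWa}, and we take $\mu_1=\mu/2$. Thus $z_{i,s}$, $B_i^{(k)}$ and $H_i^{(k)}$ have degrees $1$, $k+\frac12\langle\mu,\alpha_i\rangle$ and $k+\langle\mu,\alpha_i\rangle$. The space $F_k\subset\Y$ is spanned by products of iterated commutators of generators of total degree at most $k$, where each commutator lowers the degree by one \cite[Proposition 4.14]{LWWa}.

On $\D$ put $\deg w_{i,r}=\deg z_{i,s}=1$ and $\deg b_x=1+\frac12\langle\mu,\alpha_i\rangle$. Let $F'_k=\{D\in\Y\mid\deg D\le k\}$, so that $F_k\subset F'_k$. A nonzero $D\in\D$ has a \emph{symbol} $\bar D$, its top degree part, in the commutative ring $\K[\Lambda]$. By \cite[Theorem 5.12]{LWWa}, $\B$ is the image of $\gr^F\Y$ in $\K[\Lambda]$. It is Poisson generated by the images of the generators. The conjecture holds exactly when $F=F'$. Both filtrations are compatible with the decomposition $\Y=\bigoplus\Y_\chi$.

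\section{Counterexamples in types D and E}\label{sec:counter}

In this section, we prove the negative half of Theorem \ref{B}. Non-reducedness will then follow from Theorem \ref{A}(1).

\begin{thm}\label{thm:counter}
Let $(\I,\tau)$ be of type D or E, other than split $\mathrm D_4$. There is an admissible pair $(\la,\mu)$, with $\mu$ dominant, for which $F\ne F'$.
\end{thm}

\begin{proof}
The diagram contains one of the following $\tau$-stable subdiagrams.
\begin{enumerate}
\item[(a)] Split $\mathrm D_5$, with a path $1,2,3$ and leaves $4,5$ attached to $3$. Take $\bv=(2,1,2,1,1)$ and $\bw=(3,0,1,0,0)$.
\item[(b)] $\mathrm D_4$ with center $2$ and $\tau3=4$. Take $\bv=(2,1,1,1)$ and $\bw=(3,0,1,1)$.
\end{enumerate}
At any other node take $\bv_j=0$, and choose $\bw_j\in\{0,1\}$ so that $\langle\mu,\alpha_j\rangle$ is even. The pair is admissible and $\mu$ is dominant.

The only variables $w_{i,r}$ are $a=w_{1,1}$ and $x=w_{3,1}$. Put $X=b_x$ and $Y=b_{-x}$. Put $z=0$ in case (a) and $z=z_{3,1}$ in case (b). In both cases $a$ commutes with $X$ and $Y$, and \eqref{eq:rel} gives
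\[
[x,X]=X,\quad[x,Y]=-Y,\quad XY=c\,q(x-\hf),\quad YX=c\,q(x+\hf),\qquad q(t)=t(t-z),
\]
for a constant $c\ne0$. The element $B_2^{(1)}$ is a nonzero multiple of $ax$.

We have $x,X,Y\in\Y$. In case (a), $B_4^{(1)}$ is a nonzero multiple of $x$ and $B_3^{(1)}=X+Y$. In case (b), $x\in R^0$, $X=B_3^{(1)}$ and $Y=B_4^{(1)}$. So $\Y$ contains $aX=[ax,X]$ and $aY=-[ax,Y]$. Since $q(x-\frac12)+q(x+\frac12)=2x(x-z)+\frac12$, we get
\[
a=2c^{-1}(aX\cdot Y+aY\cdot X)-4\,ax\cdot(x-z)\in\Y.
\]
Thus $a\in F_1'$. If $a\in F_1$, then $a\in\B$. We show that this is false.

Let $\B_3=\C[x,z,\bar X,\bar Y]$, and let $\mathfrak m$ be its ideal of elements of positive degree. It is a Poisson ideal, because $\{\bar X,\bar Y\}=-c(2x-z)$. Let $\B_1$ be the Poisson algebra generated by $a$, $\bar b_{\pm a}$ and the remaining parameters. Let $s\in\fW$ be the sign change of $a$. The algebras $\B_1$ and $\B_3$ involve disjoint variables and Poisson commute. Hence $\B_1^s\oplus(\B_1\otimes\mathfrak m)$ is a Poisson subalgebra of $\B_1\otimes\B_3$. It contains the Poisson generators of $\B$, and it does not contain $a$.
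\end{proof}

\section{Leading terms}\label{sec:leading}

In this section, we bound the leading terms of $\Y$ from above and those of $\B$ from below, in all types. We then prove Theorem \ref{A}.

Order $\Lambda$ by a real linear form whose values on the $\epsilon_{w_{i,r}}$ are positive, decreasing in $r$, and linearly independent over $\mathbb Q$. The \emph{leading term} of an element of $\D$ or $\K[\Lambda]$ is its term of largest charge. Leading terms are multiplicative. Call $\gamma$ \emph{dominant} if it is the largest element of $\fW\gamma$. Put $|\gamma|_i=\sum_{x\in\X_i}\max(\gamma_x,0)$ and $\|\gamma\|=\sum_{i\in\I}|\gamma|_i$.

\subsection{An upper bound}

For a linear form $\ell$ in $w$ and $\bm z$, let $\Ol$ be the localization of $R$ at all affine-linear forms not parallel to $\ell$. The coefficient of each $b_x$ is a ratio of products of affine-linear forms. These are parallel to forms $\ell$ of the shapes $x$, $x-x'$ or $x\pm z_{i,s}$. The factors of $b_x$ parallel to such an $\ell$ depend only on $\ell(\epsilon_x)\in\{0,\pm1\}$, and there are none if $\ell(\epsilon_x)=0$.

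Define $r_\gamma\in\K\,\eth^{-\gamma}$, up to a scalar, as follows. For each such $\ell$, its factors parallel to $\ell$ are those of $b_x^{\,n}$, where $n=|\ell(\gamma)|$ and $\ell(\epsilon_x)$ is the sign of $\ell(\gamma)$. It has no other factors.

The \emph{layers} of $\gamma$ are the sets $A_k=\{x\mid\gamma_x\ge k\}$ for $k\ge1$. For a set $A$ of roots, with $A_i=A\cap\widehat\X_i$, put
\begin{equation}\label{eq:rho}
\rho(A)=\frac{\prod_{x\in A}\bar y_x}{\prod_i\Res(A_i,\widehat\X_i\setminus A_i)\prod_{i\to j}\Res(A_i,A_j)}.
\end{equation}
Here $\Res(A,A')=\prod_{x\in A,x'\in A'}(x-x')$, the second product runs over the edges with some orientation, and $\bar y_{0_i}=p_i$. Comparing the factors parallel to each $\ell$ shows that $\bar r_\gamma$ is a constant multiple of the product of $\rho$ over the layers of $\gamma$.

The element $r_\gamma$ is fixed by $\fW_\gamma$ under the untwisted action. Indeed, it is obtained from $\prod_xy_x^{\max(\gamma_x,0)}$, multiplied node by node, by dividing by linear factors that depend only on the function $x\mapsto\gamma_x$. These are the factors coming from the denominators of the $b_x$, and one factor for each step in a direction $x-x'$ that is retraced. So $\fW_\gamma$ fixes $r_\gamma$ up to sign, and \eqref{eq:rho} shows that the sign is $+$.

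Each $\chi_\beta$ is the product, over some set of nodes $j\in\I_0$, of the characters counting sign changes at $j$. Let $P_\chi^\gamma$ be the product of the $w_{j,r}$ with $j$ in this set and $\gamma_{j,r}=0$. The semi-invariants of $\fW_\gamma$ in $R$ of character $\chi$ form $P_\chi^\gamma R^\gamma$.

\begin{prop}\label{prop:upper}
Let $D\in\Y_\chi$ have leading charge $\gamma$. Then $\gamma$ is dominant and $D_\gamma\in P^\gamma_{\chi\chi_{|\gamma|}}R^\gamma\,r_\gamma$. The same statement holds for $\bar D$, with its own leading charge and with $\bar r_\gamma$ in place of $r_\gamma$.
\end{prop}

\begin{proof}
The set of charges of $D$ is $\fW$-stable. So $\gamma$ is dominant, and it is a vertex of their convex hull. It suffices to show that $D_\gamma\in\Ol r_\gamma$ for every $\ell$. Then $D_\gamma=gr_\gamma$ with $g\in R$, and $\fW_\gamma$ acts on $g$ by $\chi\chi_{|\gamma|}$.

Suppose first that all $b_i^0$ and all $b_xb_{-x}$ lie in $\Ol$. Then $\bigoplus_\delta\Ol r_\delta$ is an algebra containing $\Y$, and we are done. This case includes $\ell=x$ for $x$ at a node of $\I_0$ with an odd neighbor, since $u^2$ divides $Q_i$ there.

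In the remaining cases $\ell$ is proportional to $x-x'$ for distinct $x,x'\in\X_i$, and $i$ has no odd neighbor if $x'=-x$. Normalize $\ell(\epsilon_x)=1$. Let $s\in\fW$ be the reflection exchanging $x$ and $x'$. Every $\chi_j$ is trivial on $s$, so $s$ fixes $\Y$. The coefficients of $y_x$ and $y_{x'}$ are units of $\Ol$.

Let $\mathcal C=\bigoplus_{\ell(\delta)=0}\Ol\eth^{-\delta}$. It is generated over $\Ol$ by $s$-invariant units and their inverses: the $y_{x''}$ with $x''\ne\pm x,\pm x'$, and $y_xy_{x'}$ if $x'\ne-x$. Define operators on $\D$ by
\[
T_1=\ell^{-1}(1-s),\qquad
T_0=\begin{cases}t^{-1}(y_xs-p_i),\quad t=x-\frac12,&\text{if $x'=-x$ and $i$ is odd,}\\ y_xs&\text{otherwise.}\end{cases}
\]
We claim that $T_k\mathcal C\subset\mathcal CT_k+\mathcal C$ and $T_k^2\in\mathcal C$ for $k=0,1$. This is immediate except for $T_0$ in the first case. There $y_xs$ anticommutes with $t$ and has square $Q_i(t)$, so $T_0^2=t^{-2}(Q_i(0)-Q_i(t))\in\Ol$. For $x''$ at an adjacent node, conjugation by $y_xs$ multiplies $y_{x''}$ by $(x-x''-\frac12)/(x-x''+\frac12)$. At $t=0$ this equals $x''/(x''-1)$, which is the factor given by conjugation by $p_i$. The claim follows.

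Since $T_1(1)=0$, the space $\mathcal N=\sum_\omega\mathcal C\,T_\omega(1)$ is stable under $\mathcal C$, $T_0$ and $T_1$. Here $\omega$ runs over the empty word and the alternating words whose rightmost letter is $T_0$. On $s$-invariant elements, each $B_j^{(k)}$ acts as an element of $T_1\mathcal CT_0+\mathcal C$. Indeed, the terms $b_{\pm x},b_{\pm x'}$ pair up into divided differences. In the first case, the poles at $x=\pm\frac12$ created by the term $p_i$ of $T_0$ are exactly those of $b_i^0$. Hence $\Y\subset\mathcal N$.

The charges of $T_\omega(1)$ lie on a line parallel to $\epsilon_x-\epsilon_{x'}$. List the words by length. Each $T_\omega(1)$ has exactly one term on whose charge $\ell$ takes a new value, and these values are $0,1,-1,2,-2,\dots$. For $T_\omega=(T_1T_0)^n$ the new term is $b_{x'}^{\,n}$ times a unit of $\mathcal C$. By symmetry assume $\ell(\gamma)=-n\le0$. As $\gamma$ is a vertex, $D$ has no charge with $|\ell|>n$ on the line through $\gamma$. By triangularity $D_\gamma\in\mathcal C\,b_{x'}^{\,n}$, that is, $D_\gamma\in\Ol r_\gamma$.

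The new term of $T_\omega(1)$ has the same degree as $T_\omega(1)$, so the symbols of the $T_\omega(1)$ are triangular in the same way. Thus $\bar D$ is a combination of these symbols whose coefficients have no pole along $\ell=0$. The argument therefore applies to $\bar D$ as well.
\end{proof}

\subsection{Monopole operators}

A \emph{dressing} $f(A)$ is a polynomial over $R^0$ in the elementary symmetric functions of the sets $A_i$. For $\m\in\mathbb N^\I$ put
\begin{equation}\label{eq:FMO}
M_\m(f)=\sum_{A:\ \#A_i=m_i}f(A)\,\rho(A).
\end{equation}
We use the following facts about the untwisted slices; see \cite[\S2 and Remark 3.15]{BFN19} and \cite[\S2]{MW24}. A point $n^+hu^\mu n^-$ of the deformed slice determines polynomials $\mathsf a_i,\mathsf b_i$ and a point of the zastava space. The coordinate ring of the zastava space is generated by the coefficients of the polynomial vectors $\mathsf a_i(u)n^+v_{-\varpi_i}$. The sum \eqref{eq:FMO}, formed with the roots $x$ of the $\mathsf a_i$ and with $\mathsf b_i(x)$ in place of $\bar y_x$, is a regular function on it of weight $\sum m_i\alpha_i$.

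On $\Cb$ we have $\mathsf a_i=\W_i$ and $\mathsf b_i(x)=\bar y_x$ by \cite[\S5.5]{LWWa}. Therefore $M_\m(f)\in\B_{\chi_\m}$.

Let $\Y_\chi^{\le N}$ consist of the elements of $\Y_\chi$ all of whose charges satisfy $\|\gamma\|\le N$.

\begin{lem}\label{lem:lift}
If $M_\m(f)\neq0$ is homogeneous of degree $k$, it is the symbol of an element of $F_k\cap\Y_{\chi_\m}^{\le\sum m_i}$.
\end{lem}

\begin{proof}
Let $\mathsf e_i^{(k)},\mathsf h_i^{(k)},\mathsf f_i^{(k)}$ be the untwisted Poisson generators of \cite[Proposition 4.1]{LWWa}. By the facts above, $M_\m(f)$ is the restriction of a polynomial in $\bm z$, the $\mathsf h$'s and iterated brackets of the $\mathsf e$'s, with $\sum m_i$ letters $\mathsf e$ in each monomial.

The bracket on the fixed locus satisfies $\{\bar B_i^{(k)},\varphi|\}=\{\mathsf e_i^{(k)}\pm\mathsf f_{\tau i}^{(k)},\varphi\}|$, where the vertical bar denotes restriction. If $\varphi$ is a polynomial as above with $N$ letters, then $\{\mathsf f_{\tau i}^{(k)},\varphi\}$ is one with $N-1$ letters. By induction, $\varphi|$ is an $R^0$-combination of products of brackets of the $\bar B$'s with at most $N$ letters. Take the part of degree $k$, replace brackets by commutators, and project to $\Y_{\chi_\m}$. A word with at most $N$ letters $B$ has only charges with $\|\gamma\|\le N$.
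\end{proof}

If $\gamma$ is dominant with entries in $\{0,\pm1\}$ and $\m=|\gamma|$, we write $\gamma=\gamma_\m$. Then $M_\m(f)$ has leading term $f(A)\rho(A)$, where $A$ is the layer of $\gamma$, and $f(A)$ can be any element of $R^\gamma$. For any dominant $\gamma$, the ring $R^\gamma$ is generated by the corresponding rings for its layers. Multiplying over the layers gives the following statement.
\begin{equation}\label{eq:lower}
\parbox{0.82\textwidth}{For homogeneous $0\ne g\in R^\gamma$ and $k=\deg(g\bar r_\gamma)$, there is an element of $F_k\cap\Y_{\chi_{|\gamma|}}^{\le\|\gamma\|}$ whose symbol has leading term $g\bar r_\gamma$.}
\end{equation}

\subsection{Comparing the filtrations}

\begin{thm}\label{thm:weak}
There is an integer $c\ge0$ with $F_k\subset F'_k\subset F_{k+c}$ for all $k$. The kernel of \eqref{eq:surj} is nilpotent, and $\gr^{F'}\Y$ is finite and birational over $\B$. If all $\chi_i$ are trivial, then $F=F'$.
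\end{thm}

The last hypothesis is the one in Theorem \ref{A}(3).

\begin{proof}
Let $I_{\chi,N,\gamma}\subset R$ be spanned by those $g$ for which $g\bar r_\gamma$ is the leading term of the symbol of an element of $\Y_\chi^{\le N}$. The dominant charges form a finite union of monoids, each generated by the $\gamma_\m$ belonging to a nested family of layers. On each monoid $\|\gamma\|$ is additive, and $\bar r_\gamma$ is multiplicative up to constants.

Fix one monoid and consider $\bigoplus_{\chi,N,\gamma}I_{\chi,N,\gamma}$. It is a module over a polynomial ring over $R^0$ in finitely many variables. One variable raises $N$ by $1$. The others multiply by the lifts of the $M_\m(1)$ from Lemma \ref{lem:lift}. It is a submodule of the finitely generated module $\bigoplus_{\chi,\ \|\gamma\|\le N}R$, so it is finitely generated.

We obtain finitely many $D_j\in\Y$, of degrees $d_j$, with the following property. For each $D\in\Y_\chi^{\le N}$ of degree $k$, there is $D'\in\Y_\chi^{\le N}\cap\sum_jF_{k-d_j}D_j$ such that $\bar D$ and $\bar D'$ have the same leading term. Replacing $D$ by $D-D'$ lowers either the leading charge of the symbol or the degree. Only finitely many charges occur in $\Y_\chi^{\le N}$, and its degrees are bounded below by Proposition \ref{prop:upper}. So the process stops, and $F'_k=\sum_jF_{k-d_j}D_j$.

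This gives $c$ and shows that $\gr^{F'}\Y$ is finite over $\B$. If $D_j'\in F_{k_j}\cap F'_{k_j-1}$ for $0\le j\le c$, their product lies in $F_{k_0+\dots+k_c-1}$. So the kernel of \eqref{eq:surj} is nilpotent. If all $\chi_i$ are trivial, then Proposition \ref{prop:upper} and \eqref{eq:lower} let us take $D'\in F_k$, and $F=F'$.

It remains to prove birationality. Let $\fW'=\bigcap_i\ker\chi_i$, which fixes $\Y$. By Galois theory, $\K^{\fW'}$ is generated by $R^0$ and the functions $p_i=\mathsf b_i(0)\in\B$. The $\K$-span of $\B$ contains all $\bar y_x$, so it is $\K[\Lambda]$. Galois descent gives $\K[\Lambda]^{\fW'}=\K^{\fW'}\B$, and this ring contains $\gr^{F'}\Y$.
\end{proof}

\section{Type AI}\label{sec:AI}

In this section, $\I=\{1,\dots,n\}$ and $\tau=\mathrm{id}$, and we put $\bv_l=0$ for $l\notin\I$. We sharpen the two bounds of Section \ref{sec:leading} until they agree.

\subsection{Dyck functions}

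Let $S\subset O$. A \emph{Dyck function} for $S$ is a map $e:\mathbb Z\to\mathbb N$ such that $|e_l-e_{l+1}|=1$ if $l\in S$ or $l+1\in S$, and $e_l=e_{l+1}=0$ otherwise. Then $e_l$ is odd exactly for $l\in S$. The smallest Dyck function is the indicator of $S$. A node $l$ is a \emph{peak} if $e_{l\pm1}=e_l-1$, and a \emph{valley} if $e_{l\pm1}=e_l+1$.

Fix a dominant $\gamma$. Let $\W_l^\gamma$ be the product of $u-x$ over the roots at $l$ with $\gamma_x=0$, including $0_l$ if $l$ is odd, and let $\bv_l^\gamma$ be its degree. Let $\mathcal E(S)$ be the set of Dyck functions $e\le\bv^\gamma$.

We treat the quantum case $\hbar=1$ and the classical case $\hbar=0$ together. Put
\begin{gather*}
\Pi_0=1,\qquad\Pi_1=u,\qquad\Pi_{k+2}=(u^2-\hbar k^2/4)\,\Pi_k,\\
\zeta_{l,0}=1,\qquad\zeta_{l,1}=Z_l(0),\qquad\zeta_{l,k+2}=\Z_l\big(\hbar(k+1)/2\big)\,\zeta_{l,k}.
\end{gather*}
Write $\W_l^\gamma=\sum_ka_{l,k}\Pi_k$, summed over $k\equiv\bv_l\pmod 2$. The top coefficient is $1$. The other $a_{l,k}$, the parameters $\bm z$, and suitable symmetric functions of the remaining roots freely generate $R^\gamma$. For $e\in\mathcal E(S)$ set
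\[
\fa_e=(a_{l,k}\mid k<e_l),\qquad\zeta_e=\prod_l\zeta_{l,e_l},\qquad\pi_e=\zeta_e\prod_{l\text{ a valley}}a_{l,e_l}.
\]
Let $R_e\subset R^\gamma$ be generated by the free generators not in $\fa_e$. Define
\[
J_S^\hbar=\bigcap_{e\in\mathcal E(S)}\big(\fa_e+(\zeta_e)\big)\subset R^\gamma.
\]

\begin{lem}\label{lem:dyck}
We have $J_S^\hbar=\bigoplus_{e\in\mathcal E(S)}R_e\pi_e$. If $g=\sum g_e\pi_e$ and $e$ is maximal with $g_e\ne0$, then $g\equiv g_e\pi_e\not\equiv0\pmod{\fa_e}$. Moreover $\gr J_S^1=J_S^0$.
\end{lem}

\begin{proof}
If $e'\ge e$, then $\zeta_e$ divides $\pi_{e'}$. If $e'\not\ge e$, start at a node where $e'_l<e_l$ and descend along $e'$. This ends at a valley $l$ of $e'$ with $e'_l<e_l$, so $\pi_{e'}\in\fa_e$. Thus all $\pi_{e'}$ lie in $J_S^\hbar$. The second statement and the directness of the sum also follow.

For spanning, go through $\mathcal E(S)$ so that larger functions come first. Suppose that $g\in J_S^\hbar$ lies in $\fa_{e'}$ for all $e'$ already treated, and let $e$ be next. Let $l$ be a valley of $e$ with $e_l<\bv_l^\gamma$. Raising $e_l$ by $2$ gives a treated $e'$ with $\fa_{e'}=\fa_e+(a_{l,e_l})$. So modulo $\fa_e$, the element $g$ is divisible by each valley factor and by $\zeta_e$. Hence $g\equiv g_e\pi_e$ for some $g_e\in R_e$. Subtracting $g_e\pi_e$ preserves the earlier conditions. The last function treated has $\fa_e=0$.

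The symbols of the quantum $a_{l,k}$ and $\pi_e$ are the classical ones, which gives the final statement.
\end{proof}

A \emph{tent} for $S$ is a function $t_j=\max(h-|j-l|,0)$, with $h\ge1$, such that $t\le e$ and $h\equiv e_l\pmod2$ for some $e\in\mathcal E(S)$. The ends of its support lie in $S$. For $\hbar=1$, a \emph{tent locus} is the subvariety of $\operatorname{Spec}R^\gamma$ defined by
\[
\Pi_{t_j}\text{ divides }\W_j^\gamma\ \text{ for all }j,\qquad z_{l,s}=\pm\tfrac{h-1}2,
\]
for one choice of $s$ and of the sign. The polynomial $\zeta_e$ is a product of distinct linear factors, one for each tent locus with $t\le e$. Hence $J_S^1$ is the ideal of the union of all tent loci for $S$.

Given a character $\chi$, put
\begin{equation}\label{eq:L}
\mathcal S=\{S\subset O\mid\chi_S=\chi\chi_{|\gamma|}\},\qquad L^\hbar_{\chi,\gamma}=P^\gamma_{\chi\chi_{|\gamma|}}\sum_{S\in\mathcal S}J_S^\hbar.
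\end{equation}
Join two odd nodes if they have a common neighbor $j$ with $\bv_j>0$, and call the connected components \emph{chains}. For a chain $C$, the intersection $S\cap C$ takes one value $S_1$ as $S$ ranges over $\mathcal S$ if $\chi_C\ne1$. It takes two complementary values $S_1,S_2$ if $\chi_C=1$. The choices for different chains are independent. Therefore
\begin{equation}\label{eq:chains}
\sum_{S\in\mathcal S}J_S^\hbar=\prod_CJ_C^{\prime\,\hbar},\qquad\text{where }J_C^{\prime\,\hbar}=J_{S_1}^\hbar\ \text{ or }\ J_{S_1}^\hbar+J_{S_2}^\hbar.
\end{equation}
The ideals $J_{S_1}^\hbar,J_{S_2}^\hbar$ appearing here, over all chains, are generated in pairwise disjoint sets of variables. So the product is also the intersection, and Lemma \ref{lem:dyck} gives
\begin{equation}\label{eq:grL}
\gr L^1_{\chi,\gamma}=L^0_{\chi,\gamma}.
\end{equation}

\subsection{The algebra of a tent}

Let $\T_h$ be the truncated shifted iYangian of split type $\mathrm A_{2h-1}$ with $\la=2\varpi_h^\vee$ and $\mu=0$. Its vector $\bv$ is $t=(1,2,\dots,h,\dots,2,1)$, and it has a single parameter $z$.

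\begin{lem}\label{lem:char}
For each sign, $\T_h$ has a character $\varepsilon$ with $\varepsilon(z)=\pm\frac{h-1}2$, $\varepsilon(B_l(u))=0$ and $\varepsilon(\W_l)=\Pi_{t_l}$ for all $l$.
\end{lem}

\begin{proof}
For $h=1$ we have $\T_1=\C[z]$, and $B_1(u)$ is a multiple of $z/u$. Let $h\ge2$.

The degree one functions on ${}^\imath\mathcal W_0$ form the Lie algebra $\mathfrak{so}_{2h}$; see \cite[\S6.3]{LWWa}. Hence $F_1\Yt_0=\C\oplus\fk$, where $\fk\cong\mathfrak{so}_{2h}$ contains the $B_l^{(1)}$. The adjoint action of $\fk$ on $\T_h$ is locally finite. The defining relations of $\Yt_0$ give
\[
H_l^{(2)}=(B_l^{(1)})^2-[B_l^{(2)},B_l^{(1)}],\qquad[H_l^{(2)},B_j^{(k)}]=2c_{lj}B_j^{(k+1)},
\]
and they express every $H_l^{(k)}$ with $k>0$ as a quadratic expression in the $B$'s without constant term. In $\T_h$ we have $B_1^{(2)}=0$. Induction along the diagram shows that $\T_h$ is generated by $\fk$ and $z$. So $\fk\T_h$ is a two-sided ideal, it contains all $B_l^{(k)}$, and $\T_h=\C[z]+\fk\T_h$.

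We compute $\C[z]\cap\fk\T_h$. For $z\ne0$, a point of the deformed islice is a matrix $1+u^{-1}\xi$ with $\xi$ skew-symmetric and $\xi^2=z^2$. Thus the part $z\ne0$ of $\Cb$ is $\C^\times\times SO_{2h}/GL_h$, which is smooth. By Theorem \ref{thm:weak}, its coordinate ring is $(\gr^{F'}\T_h)[z^{-1}]$. The space $(\fk^*)^{GL_h}$ has dimension one. Hence $\T_h^\fk$ and $\Hom_\fk(\fk,\T_h)$ both have rank one over $\C[z]$.

By Proposition \ref{prop:upper}, $\T_h\cap\K\subset R$. Also $B_1^{(1)}$ is a nonzero multiple of $w_{2,1}$. It follows that $\T_h^\fk=\C[z]$ and $\Hom_\fk(\fk,\T_h)=\C[z]\,\Phi|_\fk$. Therefore $(\fk\T_h)^\fk$ is generated over $\C[z]$ by the image $\kappa$ of the quadratic Casimir element. Its symbol is a nonzero multiple of $\operatorname{tr}\xi^2=2hz^2$. So $\T_h/\fk\T_h=\C[z]/(\kappa)$ is nonzero, and there is a character $\varepsilon$ killing all $B_l(u)$.

This character sends each $H_l(u)$ to $1$. We have
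\[
\Pi_k(u-\hf)\Pi_k(u+\hf)=\Big(1-\frac1{4u^2}\Big)\Pi_{k-1}(u)\Pi_{k+1}(u).
\]
Starting from both ends of the diagram, \eqref{eq:gklo} forces $\varepsilon(\W_l)=\Pi_{t_l}$. At the middle node it gives $\varepsilon(u^2-z^2)=\Pi_{h+1}/\Pi_{h-1}=u^2-(h-1)^2/4$. Both signs of $z$ occur. Indeed, by \eqref{eq:rel} there is an automorphism of $\D$ with $z\mapsto-z$ and $y_x\mapsto\pm y_x$ that sends each $B_l(u)$ to $\pm B_l(u)$.
\end{proof}

\subsection{The quantum upper bound}\label{ss:vanish}

\begin{prop}\label{prop:U}
If $D\in\Y_\chi$ has leading term $gr_\gamma$, then $g\in L^1_{\chi,\gamma}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:upper} and \eqref{eq:chains}, it suffices to show that $g$ vanishes on a tent locus for $S_1$, or on the intersection of a tent locus for $S_1$ with one for $S_2$, as the case may be. Note that $P^\gamma_{\chi\chi_{|\gamma|}}$ involves no node in the support of these tents. In either case, every $S\in\mathcal S$ meets the support of one of the tents. If there are two tents, their supports are disjoint and not adjacent. Call the nodes in the supports \emph{tent nodes}. Any other node adjacent to a tent node is not odd.

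\emph{Step 1: embedding the tent algebra.} At each tent node $l$, choose $\lfloor t_l/2\rfloor$ variables $w_{l,r}$ with $\gamma_{l,r}=0$. Call these variables \emph{inner}, together with the parameter $z_{l,s}$ of each tent and the roots $0_l$ at tent nodes. All other variables are \emph{outer}, and they generate a field $\mathbb F$.

For a tent node $l$, let $\varphi_l(u)$ be the product of $u-z_{l,s}$ over the outer parameters at $l$ and of $u-w_{j,r}$ over the outer variables at the neighbors of $l$. For inner $x\in\X_l$, define $y_x^{\rm in}$ by $y_x=c_l\varphi_l(x-\frac12)y_x^{\rm in}$. For suitable constants $c_l$, the $y_x^{\rm in}$ satisfy the relations \eqref{eq:rel} of the corresponding algebra $\T_h$. We fix the sign of $c_l$ so that $p_l=c_l\varphi_l(0)p_l^{\rm in}$ for odd $l$.

This embeds $\T$ in $\D$, where $\T$ is $\T_h$ or a tensor product of two such algebras. By \eqref{eq:rel}, $\T$ commutes with $\mathbb F$ and with $y_w$ for each outer variable $w=w_{j,r}$. Let $\varepsilon$ be the character of $\T$ from Lemma \ref{lem:char} matching the given locus. Extend it linearly to $\T_{\mathbb F}=\mathbb F\otimes\T$.

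\emph{Step 2: localizing.} Let $\fW^{\rm in}$ be the Weyl group of the inner variables. Let $\Omega$ be the set of $\fW^{\rm in}$-invariant products of affine-linear forms that each involve an outer variable. Then $\Omega\subset\T_{\mathbb F}$.

Take $E\in\T_{\mathbb F}$ and $\sigma\in\Omega$. Let $\delta$ run over a finite $\fW^{\rm in}$-stable set containing the charges of $E$. The operator of right multiplication by $\sigma$, applied to $E$, satisfies the polynomial $\prod_\delta(X-\sigma(w-\delta))$, whose coefficients are invariant and act on the left. Taking out the constant term gives $\sigma'E=E'\sigma$, with $\sigma'\in\Omega$ and $E'$ in the two-sided ideal generated by $E$. Consequently
\[
\mathcal Q=\bigoplus_\delta\Omega^{-1}\T_{\mathbb F}\,y^\delta\quad\text{is an algebra, with ideal}\quad\mathcal I=\bigoplus_\delta\Omega^{-1}(\ker\varepsilon)\,y^\delta.
\]
Here $\delta$ runs over charges supported on the outer variables, and $y^\delta$ is the corresponding product of the $y_w^{\pm1}$.

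\emph{Step 3: the generators.} The elements $b_x$ with $x$ outer, the $b_j^0$ with $j$ not a tent node, and $R^0$ all lie in $\mathcal Q$. For a tent node $l$, the remaining part of $B_l^{(k)}$ is
\[
\sum_{x\text{ inner}}\psi(x)\,b_x^{\rm in}+\psi(\hf)\,b_l^{0,\rm in},\qquad\psi(u)=c_l\,(u-\hf)^{k-1}\frac{\varphi_l(u-\frac12)}{\W_l^{\rm out}(u)},
\]
where $\W_l^{\rm out}$ is the factor of $\W_l$ with outer roots. After inverting a resultant belonging to $\Omega$, we may replace $\psi$ by a polynomial with $\fW^{\rm in}$-invariant coefficients that has the same values at the inner $x$ and at $\frac12$. So this part is a combination of the generators $B_l^{(k')}$ of $\T$, and it lies in $\mathcal I$. Hence $\Y\subset\mathcal Q$.

Consider a word with $\beta_l$ letters $B_l$. Modulo $\mathcal I$, it has only components $y^\delta$ with $|\delta|_l\equiv\beta_l\pmod2$ at all tent nodes $l$. If $\chi_\beta=\chi$, the set of odd nodes where $\beta_l\not\equiv|\gamma|_l$ belongs to $\mathcal S$, so it contains a tent node. Thus the $y^\gamma$-component of $D$ lies in $\mathcal I$.

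\emph{Step 4: evaluating.} Since $\gamma$ is a vertex of the convex hull of the charges of $D$, this component is just $gr_\gamma$. The quotient of $r_\gamma$ by $y^\gamma$ is a ratio of affine-linear forms that involve outer variables. So $\ker\varepsilon$ contains $g$ times a product of such forms.

Let $\mathcal P$ be the polynomial ring over $\mathbb F$ in the inner variables. It is integral over $\mathcal P\cap\T_{\mathbb F}$. So $\varepsilon$ restricts on $\mathcal P\cap\T_{\mathbb F}$ to evaluation at a point with complex coordinates, at which $\W_l^{\rm in}=\Pi_{t_l}$ and $z$ has the prescribed value. Forms involving an outer variable do not vanish there. Hence $g$ vanishes at this point for all values of the outer variables, as required.
\end{proof}

\subsection{The classical lower bound}

Now let $\hbar=0$.

\begin{prop}\label{prop:L}
For $0\ne g\in L^0_{\chi,\gamma}$, the element $g\bar r_\gamma$ is the leading term of an element of $\B_\chi$.
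\end{prop}

\begin{proof}
The elements $\pi_e$ and $P^\gamma_{\chi_S}$ depend only on the first layer of $\gamma$. Multiplying by monopole operators for the other layers reduces us to the case $\gamma=\gamma_\m$.

For $\beta\in\mathbb N^\I$, let $\mathcal F_\beta\subset\B_{\chi_\beta}$ be the span of the $M_{\beta'}(f)$ with $\beta'\le\beta$ and $\beta'\equiv\beta\pmod2$. For $X\in\mathcal F_\beta$, write $X_\m\bar r_{\gamma_\m}$ for its term of charge $\gamma_\m$. Let $S$ be the set of nodes where $\beta_l\not\equiv m_l$, and put $P=P_{\chi_S}^{\gamma_\m}$. We have $X_\m=0$ unless $S\subset O$. By Lemma \ref{lem:dyck}, it suffices to prove the following claim.

\smallskip
\emph{Claim. Let $e\in\mathcal E(S)$ and $0\ne g\in R_e$. Then $gP\pi_e\bar r_{\gamma_\m}$ is the leading term of an element of $\mathcal F_{\m+e}$.}
\smallskip

\emph{Step 1: a formula.} Let $A$ be the layer of $\gamma_\m$. From \eqref{eq:rho} and \eqref{eq:rel} we get
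\[
M_\beta(f)_\m=\sum_\Sigma f(A\sqcup\Sigma)\,\omega(\Sigma),\qquad
\omega(\Sigma)^2=\pm\prod_l\frac{\Res(\Sigma_l,\Sigma^c_{l-1})\Res(\Sigma_l,\Sigma^c_{l+1})}{\Res(\Sigma_l,\Sigma^c_l)^2}\prod_{x\in\Sigma_l}\Z_l(x),
\]
for a suitable normalization of $\bar r_{\gamma_\m}$. Here $\Sigma=-\Sigma$ runs over the sets of $\beta_l-m_l$ roots of $\W_l^{\gamma_\m}$ for each $l$, and $\Sigma_l^c$ is the set of the other roots of $\W_l^{\gamma_\m}$. The factors involving $A$ cancel because $\Sigma=-\Sigma$.

\emph{Step 2: a limit.} Given $e\in\mathcal E(S)$, choose a set $N=-N$ consisting of $e_l$ roots of $\W_l^{\gamma_\m}$ for each $l$. Multiply these roots by $\eta$ and let $\eta\to0$. Put $d_l=\#(\Sigma_l\cap N_l)$, so that $d\equiv e\pmod2$. In terms of the Cartan form, the order of $\omega(\Sigma)$ in $\eta$ is
\[
\hf(d,d-e)=\tfrac14\big[(d-e,d-e)+(d,d)-(e,e)\big].
\]
Now $(d,d)=\sum_l(d_l-d_{l+1})^2\ge(e,e)$. Indeed, $d_l-d_{l+1}$ is odd whenever $e_l\ne e_{l+1}$, and then $|e_l-e_{l+1}|=1$. So the order is positive unless $\Sigma\supset N$, in which case it is zero.

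Hence $\operatorname{ev}_{\m,e}(X)=\lim_{\eta\to0}X_\m$ exists, and it has the following properties.
\begin{enumerate}
\item[(i)] It is divisible by $\zeta_e$ in $\C(w)[\bm z]$.
\item[(ii)] It vanishes on $M_{\beta'}(f)$ unless $\beta'\ge\m+e$.
\item[(iii)] Up to a nonzero constant, and with $a_{l,k}$ taken modulo $\fa_e$,
\[
\operatorname{ev}_{\m,e}(M_{\m+e}(f))=f(A\sqcup N)|_{\eta=0}\cdot P\pi_e\prod_{l\text{ a peak}}a_{l,e_l}^{-1}.
\]
\end{enumerate}
For (iii), note that $a_{l,e_l}$ occurs in $\omega(N)^2$ with exponent $e_{l-1}+e_{l+1}-2e_l$.

If $\gamma_\m$ is the leading charge of $X$, then $X_\m\in PR^{\gamma_\m}$ by Proposition \ref{prop:upper}, and $\operatorname{ev}_{\m,e}$ is reduction modulo $\fa_e$. By (i), (ii) and Lemma \ref{lem:dyck}, we then have
\begin{equation}\label{eq:expand}
X_\m=P\sum_{e\le\beta-\m}g_e\pi_e,\qquad g_e\in R_e.
\end{equation}

\emph{Step 3: the induction.} We prove the claim by induction on $\beta=\m+e$. For each peak $l$ of $e$, define a dressing $f_l(A')$ as the coefficient of $u^{-e_l}$ in the expansion at infinity of
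\[
\prod_{x\in\widehat\X_l\setminus A'_l}(u-x)\Big/\prod_{x\in A'_l}(u+x).
\]
Evaluate this fraction on the set $A\sqcup N$ belonging to a pair $(\m',e')$, at $\eta=0$. The result is a polynomial divided by $u^{e'_l}$. So $f_l$ becomes $0$ if $e'_l<e_l$, and it becomes $a_{l,e_l}$ if $(\m',e')=(\m,e)$.

Choose a dressing $f$ that restricts to $g$, and put $X=M_\beta(f\prod_lf_l)$. After rescaling, (iii) gives $\operatorname{ev}_{\m,e}(X)=gP\pi_e$. Suppose that $\gamma_{\m'}$ is larger than $\gamma_\m$ and that $e'=\beta-\m'$ is a Dyck function. Then $\m'\not\le\m$, so $e'\not\ge e$. Since $e'$ has steps of size at most one, $e'_l<e_l$ at some peak $l$ of $e$. Hence $\operatorname{ev}_{\m',e'}(X)=0$. By (ii), none of these values changes if we add to $X$ an element of $\mathcal F_{\beta'}$ with $\beta'<\beta$.

Suppose that the leading charge $\gamma_{\m'}$ of $X$ is larger than $\gamma_\m$. In the expansion \eqref{eq:expand} of $X_{\m'}$, only functions $e'<\beta-\m'$ occur. By induction we can cancel these terms with elements of $\mathcal F_{\m'+e'}$. After finitely many such steps the leading charge is $\gamma_\m$. Then \eqref{eq:expand} reads $X_\m=gP\pi_e+P\sum_{e'<e}g_{e'}\pi_{e'}$, and we cancel the last sum in the same way.
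\end{proof}

\section{Proof of the conjecture in types A and split $\mathrm D_4$}\label{sec:end}

In this section, we combine the bounds by a dimension count and complete the proof of Theorem \ref{B}.

\begin{thm}\label{thm:true}
In types AI, AIII and split $\mathrm D_4$, we have $F=F'$ for every admissible pair.
\end{thm}

\begin{proof}
In type AIII at most one node is $\tau$-fixed. So all $\chi_i$ are trivial, and Theorem \ref{thm:weak} applies.

\emph{Step 1: the bounds in split type $\mathrm D_4$.} Here $O$ is the center or a set of leaves, and all the $\chi_i$ are equal. Define $L^\hbar_{\chi,\gamma}$ by \eqref{eq:L}, with $J^\hbar_\emptyset=R^\gamma$, $J^\hbar_{\{i\}}=Z_i(0)R^\gamma$, and $J_S^\hbar=0$ for $\#S\ge2$. Then \eqref{eq:grL} is clear. We check Propositions \ref{prop:U} and \ref{prop:L}.

If $\emptyset\in\mathcal S$, they follow from Proposition \ref{prop:upper} and \eqref{eq:lower}. Otherwise $\mathcal S$ contains all singletons, and every contribution to $D_\gamma$ contains some factor $b_i^0$. So the leading coefficient lies in the radical ideal generated by the $Z_i(0)$, $i\in O$. This proves Proposition \ref{prop:U}.

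For Proposition \ref{prop:L}, take $M_{\m+\{i\}}(ff_i)$, where $f_i$ is the coefficient of $u^{-1}$ in the fraction used above. The factor $f_i$ kills the terms having $m_i+1$ nonzero, unpaired roots at $i$. The leading term therefore comes from $A\sqcup\{0_i\}$. It is a nonzero constant times $f(A\sqcup\{0_i\})Z_i(0)P^{\gamma_\m}_{\chi_i}\bar r_{\gamma_\m}$. Now multiply by monopole operators for the other layers.

From here on we treat types AI and split $\mathrm D_4$ together. We prove the following statement.
\begin{equation}\label{eq:star}
\parbox{0.82\textwidth}{For $0\ne g\in L^1_{\chi,\gamma}$ and $k=\deg(gr_\gamma)$, the element $gr_\gamma$ is the leading term of an element of $F_k\cap\Y_\chi$.}
\end{equation}
This implies $F=F'$. Indeed, by Proposition \ref{prop:U} we can cancel the leading term of any element of $F'_k\cap\Y_\chi$ by an element of $F_k\cap\Y_\chi$. Only finitely many dominant charges lie below a given one, so the process stops.

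\emph{Step 2: very dominant $\mu$.} Assume that $\deg r_\gamma\ge\|\gamma\|$ for all $\gamma$. Let $\nu_k$ be the sum over dominant $\gamma$ of the dimension of the part of $L^1_{\chi,\gamma}r_\gamma$ of degree at most $k$. It is finite. By \eqref{eq:grL} and Propositions \ref{prop:L} and \ref{prop:U},
\[
\nu_k\le\dim\bigoplus_{j\le k}(\B_\chi)_j\le\dim(F_k\cap\Y_\chi)\le\dim(F'_k\cap\Y_\chi)\le\nu_k.
\]
Equality holds throughout, which proves \eqref{eq:star} in this case.

\emph{Step 3: general $\mu$.} Add $2q\sum_i\varpi_i^\vee$ to both $\la$ and $\mu$, where $q$ is a multiple of $4$, and mark the new objects with $+$. The vector $\bv$ is unchanged, and $\deg r_\gamma^+=\deg r_\gamma+q\|\gamma\|$. So Step 2 applies to $\Y^+$ for large $q$.

Let $\bm z'$ be the new parameters, and put $Z_i'(u)=\prod_{s\le q}(u-z'_{i,s})$. The iGKLO formulas give $y_x^+=Z'_i(x-\frac12)y_x$ and $p_i^+=Z_i'(0)p_i$. So $B_i^+(u)$ is the part of $Z'_i(u)B_i(u)$ with negative powers of $u$, and $H_i^+(u)=Z_i'(u)Z_i'(-u)H_i(u)$. Hence $\Y^+_\chi\subset\Y_\chi[\bm z']$, and
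\[
F_k\Y^+\subset\sum_a\bm z'^{\,a}F_{k-|a|}\Y.
\]

By \eqref{eq:grL} and Lemma \ref{lem:dyck}, it suffices to prove \eqref{eq:star} for $g=g_0P\pi$. Here $g_0\in R^\gamma$, $P=P^\gamma_{\chi\chi_{|\gamma|}}$, and $\pi$ is one of the generators $\pi_e$, $1$ or $Z_i(0)$. Step 2 gives an element $D^+\in F_k\Y^+$ of character $\chi$ with leading term $g_0P\pi^+r_\gamma^+$, where $k$ is the degree of this term. The term equals $gr_\gamma$ times a product of affine-linear forms, each containing exactly one new parameter. This product contains a monomial $\bm z'^{\,a}$ of top degree, with a nonzero constant coefficient. The coefficient of $\bm z'^{\,a}$ in $D^+$ lies in $F_{k-|a|}\cap\Y_\chi$. Its leading term is a nonzero constant times $gr_\gamma$, and $k-|a|=\deg(gr_\gamma)$. This proves \eqref{eq:star}.
\end{proof}

\begin{eg}\label{eg}
In split type $\mathrm A_4$ take $\bv=(1,2,1,2)$ and $\bw=(0,2,0,1)$. Put $x=w_{2,1}$, $a=w_{4,1}$, $z=z_{2,1}$ and $S=\{1,3\}$. The Dyck functions are $(1,0,1,0)$ and $(1,2,1,0)$, so
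\[
L^\hbar_{\chi_S,0}=a\cdot\big(x^2,\ z^2-\hbar/4\big).
\]
The function $a$ is integral over $\B$ and lies in its fraction field, but $a\notin\B$. So $\Cb$ is not normal. The element $a(z^2-\frac14)$ of $\Y$ has symbol $az^2\in\B$. In the proof of Theorem \ref{thm:counter}, the same commutators produce a nonzero constant in place of $z^2-\frac14$.
\end{eg}

\end{document}
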